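\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Short proofs for partitioning a graph into a cycle and a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pokrovskiy proved that every graph $G$ has a cycle $C$ such that each vertex outside $C$ is adjacent to fewer than half of the vertices outside $C$. We give a short proof of this theorem. We also give a short proof of his companion theorem for $k$-connected graphs, in the stronger form $\Delta(G\setminus C)\leq \frac{1}{k+1}(|G\setminus C|+2k-1)$. The additive constant here is optimal for every $k\geq 2$, which solves a problem of Pokrovskiy.
\end{abstract}

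\section{Introduction}\label{SectionIntroduction}
This paper is about the following question.
\begin{equation}\label{Question}\tag{$\dagger$}
\text{``How sparse can a graph be made by deleting the vertices of one cycle?''}
\end{equation}
We write $G\setminus C$ for the graph left after the vertices of $C$ are deleted from $G$, and we measure sparseness by the maximum degree $\Delta(G\setminus C)$. As is usual in this subject, the empty set, a vertex and an edge all count as cycles.

The question goes back to Lehel's Conjecture, which asks for a cycle $C$ such that the complement of $G\setminus C$ has a spanning cycle. The conjecture was proved for large graphs by \L uczak, R\"odl and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen}, and for all graphs by Bessy and Thomass\'e~\cite{BT}. By Dirac's Theorem, any cycle with $\Delta(G\setminus C)\leq\frac12|G\setminus C|-1$ has the required property. Pokrovskiy~\cite{Pok} showed that such a cycle need not exist, but that one can always come within $\frac12$ of this bound.

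\begin{theorem}[Pokrovskiy, \cite{Pok}]\label{TheoremGeneral}
In every graph $G$ there is a cycle $C$ such that $G\setminus C$ is empty or
$$\Delta(G\setminus C)\leq \frac12(|G\setminus C|-1).$$
\end{theorem}

The only earlier proof that we know of is the one in~\cite{Pok}. It is an induction which fails for graphs that fall into two nearly equal parts. Almost all of the work goes into the step at which such a graph first appears. This takes two lemmas~\cite[Lemmas 3.4 and 3.5]{Pok}, with 26 numbered cases and subcases between them.

In Section~\ref{SectionGeneral} we give a much shorter proof. We keep Pokrovskiy's inductive statement and his reduction at a vertex of large degree. The new part is a single argument which replaces both lemmas and ends in one of five explicit paths. Instead of examining the possible structures of the two parts, we try a shortest path between the required ends. If it fails, then the failure gives a vertex adjacent to the whole of one part, and a detour through that part restores the balance.

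The second main theorem of~\cite{Pok} answers (\ref{Question}) for $k$-connected graphs, with the bound $\Delta(G\setminus C)\leq \frac1{k+1}|G\setminus C|+3$. Pokrovskiy asked for the smallest constant $c_k$ which can replace the $3$~\cite[Problem 6.1]{Pok}, and showed that $-\frac{2k+1}{k+1}\leq c_k\leq 3-\frac4{k+1}$ for $k\geq2$. We simplify the proof of this theorem as well, and the simpler proof gives the exact answer $c_k=2-\frac3{k+1}$ for all $k\geq 2$.

\begin{theorem}\label{TheoremConnected}
Let $k\geq1$. In every $k$-connected graph $G$ there is a cycle $C$ with
\begin{equation}\label{EqConnected}
\Delta(G\setminus C)\leq \frac{1}{k+1}|G\setminus C|+\frac{2k-1}{k+1}.
\end{equation}
For each $k\geq 2$ there is a $k$-connected graph in which no cycle satisfies (\ref{EqConnected}) strictly.
\end{theorem}

We prove this in Section~\ref{SectionConnected}. The extremal choice of cycle and the ways of rerouting it are those of~\cite{Pok}. They descend from the proof of the Chv\'atal--Erd\H{o}s Theorem~\cite{CE}, and our use of minimal segments of the cycle is in the spirit of Veldman's work on $D_\lambda$-cycles~\cite{Veldman}. The saving comes from asking directly whether a set of vertices can be dropped from the cycle, where~\cite{Pok} controls this through the sizes of their neighbourhoods. Neither of our proofs relies on any earlier result.

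\subsection*{Notation}
Graphs are finite and simple, $|H|$ is the order of $H$, and the empty graph has maximum degree $0$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. The concatenation of paths $P$ and $Q$ is $P+Q$. An \emph{$X$--$Y$ path} has one end in $X$ and the other in $Y$, with no condition on its interior. A single vertex of $X\cap Y$ is such a path. Numbered statements of~\cite{Pok} refer to the 2016 arXiv version.

\section{General graphs}\label{SectionGeneral}
This section contains the proof of Theorem~\ref{TheoremGeneral}. We use three pieces of terminology.

\begin{definition}
A vertex is {\bf heavy} in $H$ if its degree is at least $\frac12|H|$. A graph is {\bf balanced} if its vertices can be split into two possibly empty {\bf sides} which have no edges between them and differ in size by at most one. A {\bf centre} of a vertex set $W$ is a vertex of $W$ adjacent to all the other vertices of $W$.
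\end{definition}

Theorem~\ref{TheoremGeneral} asks for a cycle $C$ such that $G\setminus C$ has no heavy vertex. If $W$ has a centre, then any two vertices of $W$ are joined by a path in $W$ with at most three vertices. So if one part of a graph has a centre and is two vertices larger than the other, then deleting such a path makes the graph balanced, whatever its length. The next observation (compare~\cite[Lemma 3.3]{Pok}) supplies the centres.

\begin{lemma}\label{LemmaCentre}
Let $V(H)$ be partitioned into sets $U$ and $W$ with no edges between them, where $|U|\leq|W|\leq|U|+3$. If $H$ has a heavy vertex, then $|W|\geq|U|+2$ and $W$ has a centre. In particular, a balanced graph has no heavy vertex.
\end{lemma}
\begin{proof}
A heavy vertex and its neighbours form a set of size at least $\frac12|H|+1$ inside one part. This part must be $W$, and $|W|\geq|U|+2$. As $\frac12|H|+1\geq|W|-\frac12$, the set is all of $W$.
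\end{proof}

The following is Pokrovskiy's inductive statement~\cite[Lemma 3.2]{Pok}.

\begin{lemma}\label{LemmaPath}
Let $H$ be a graph of order $h$ which is not balanced. Let $X,Y\subseteq V(H)$, where one set has size at least $\frac12h$ and the other has size at least $\frac12(h-1)$. Then there is an $X$--$Y$ path $Q$ such that $H\setminus Q$ has no heavy vertex.
\end{lemma}
\begin{proof}
Take a counterexample with $h$ minimal. Thus
\begin{equation}\label{Star}\tag{$*$}
\text{for every $X$--$Y$ path $Q$, the graph $H\setminus Q$ has a heavy vertex, and so is not balanced.}
\end{equation}

We first find a vertex $v$ of large degree. If $X\cap Y\neq\emptyset$, then (\ref{Star}) for a one-vertex path gives $v$ with $d(v)\geq\frac12(h-1)$. By counting, $N(v)+v$ meets $X\cup Y$. If $X\cap Y=\emptyset$, then $X$ and $Y$ partition $V(H)$ and differ in size by at most one. As $H$ is not balanced, there is an $X$--$Y$ edge, and (\ref{Star}) for this edge gives $v\in X\cup Y$ with $d(v)\geq\frac12h-1$.

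Let $D$ be a shortest path from $X\cup Y$ to $v$, and let $u$ be its first vertex. So either $u=v$ or $D$ is the edge $uv$. Name the two sets so that $u\in X$, and so that $|Y|\geq\frac12h$ if $u$ lies in both. Put
$$H'=H\setminus D,\qquad h'=|H'|,\qquad X'=N(v)-u,\qquad Y'=Y-u.$$
If $v\in Y$, then $u=v\in X\cap Y$, and we have $|X'|\geq\frac12h'$ and $|Y'|\geq\frac12(h'-1)$. If $v\notin Y$, then
\begin{equation}\label{EqSizes}
|X'|\geq\tfrac12(h'-1)\qquad\text{and}\qquad|Y'|\geq\tfrac12h'.
\end{equation}
Indeed, for $u=v$ we have $|X'|\geq\frac12h-1$ and $Y'=Y$. For $u\neq v$ we have $X\cap Y\neq\emptyset$, so $|X'|\geq\frac12(h-1)-1$, while $|Y'|\geq\frac12h-1$ by our naming.

Every $X'$--$Y'$ path $Z$ in $H'$ extends to an $X$--$Y$ path $D+Z$. By (\ref{Star}) and the minimality of $h$, the graph $H'$ must therefore be balanced. Hence $D$ is not an $X$--$Y$ path, so $v\notin Y$ and (\ref{EqSizes}) holds. Let $U$ and $W$ be the sides of $H'$, in either order. Applying (\ref{Star}) and Lemma~\ref{LemmaCentre} to $H\setminus(D+Z)$ gives the following.
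\begin{equation}\label{EqShort}
\parbox{0.85\textwidth}{If $U$ contains an $X'$--$Y'$ path $Z$ with $|Z|\leq2$, then $W$ has a centre and $|W|\geq|U|-|Z|+2$.}
\end{equation}

\medskip\noindent
{\bf Case 1:} $X'\cap Y'=\emptyset$.
By (\ref{EqSizes}), the sets $X'$ and $Y'$ partition $V(H')$, and have sizes $\lfloor h'/2\rfloor$ and $\lceil h'/2\rceil$. Suppose that there is an $X'$--$Y'$ edge, say in $U$. By (\ref{EqShort}), $W$ is connected and $|W|=\lceil h'/2\rceil$. Neither $X'$ nor $Y'$ is large enough to contain $W$ and an end of this edge, so $W$ also contains an $X'$--$Y'$ edge. Using (\ref{EqShort}) in both directions, we obtain the following.
\begin{equation}\label{EqEdge}
\parbox{0.85\textwidth}{If there is an $X'$--$Y'$ edge, then $|U|=|W|$, and each side has a centre and contains such an edge.}
\end{equation}

Let $h'$ be odd. By (\ref{EqEdge}) there are no edges between $X'+v$ and $Y'$, and these sets have equal size. As $H$ is not balanced, $u\neq v$ and $u$ has a neighbour $y\in Y'$. The path $uy$ leaves a balanced graph, contrary to (\ref{Star}).

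Let $h'=2t$ and $u\neq v$. Then $|Y|\geq t+1>|Y'|$, so $u\in X\cap Y$. The one-vertex path $u$ leaves the graph on $U\cup W\cup\{v\}$, which has order $2t+1$ and maximum degree at most $t$. This contradicts (\ref{Star}).

Let $h'=2t$ and $u=v$. There is an $X'$--$Y'$ edge, since otherwise $H$ would be balanced with sides $X'+v$ and $Y'$. So (\ref{EqEdge}) applies, and $|X|\geq t\geq2$. By symmetry we may assume that $X$ meets $W$. Go from $X\cap W$ to $X'\cap W$ using at most three vertices of $W$, then to $v$, and then along an $X'$--$Y'$ edge in $U$. This $X$--$Y$ path leaves a balanced graph, contrary to (\ref{Star}).

\medskip\noindent
{\bf Case 2:} There is a vertex $b\in X'\cap Y'$, say in $U$.
By (\ref{EqShort}), $W$ has a centre $w$, and for some $t$ we have $|W|=t$ and $|U|=t-1$. Since $|Y'|\geq t$, the set $Y$ meets $W$. Since $|X|\geq t$ and $u$ is the only vertex of $X$ on $D$, either $X$ meets $W$ or $X\supseteq U$. Choose $c\in X\cap W$ if possible, and $c\in Y\cap W$ otherwise. With either choice, \emph{every path from $c$ to $Y\cap U$ is an $X$--$Y$ path.}

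If $u$ has a neighbour in $W$, join $c$ to it by a path $T$ in $W$ with at most three vertices. Then $T+D+b$ leaves a balanced graph, contrary to (\ref{Star}).

So there are no edges between $U+u$ and $W$, and both sets have size $t$. As $H$ is not balanced, $u\neq v$ and $v$ has a neighbour $a\in W$. Let $T$ be the path $c$ if $c=a$, the path $ca$ if this is an edge, and the path $cwa$ otherwise. The path $T+v+b$ leaves the parts $W\setminus T$ and $U+u-b$, of sizes $t-|T|$ and $t-1$. By (\ref{Star}) and Lemma~\ref{LemmaCentre}, we have $T=cwa$ and the set $U+u-b$ has a centre.

Both $uva$ and $uvaw$ leave balanced graphs, so $a,w\notin Y$. As $|Y'|\geq t$, there is a vertex $b'\neq b$ in $Y\cap U$. Join $u$ to $b'$ by a path $T'$ in $U+u-b$ with two or three vertices. Then $T+v+T'$ is an $X$--$Y$ path which uses three vertices of $W$ and two or three vertices of $U+u$. It leaves a balanced graph, and this final contradiction proves the lemma.
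\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremGeneral}]
If $G$ has no heavy vertex, take $C=\emptyset$. Otherwise let $p$ be heavy. If $G-p$ is balanced, take $C=p$. If it is not, then Lemma~\ref{LemmaPath} applies to $G-p$ with $X=Y=N(p)$, and $p$ closes the resulting path into a cycle $C$. In each case $G\setminus C$ has no heavy vertex.
\end{proof}

\section{Highly connected graphs}\label{SectionConnected}
This section contains the proof of Theorem~\ref{TheoremConnected}. We begin with the bound and then give the extremal graphs.

\begin{proof}[Proof of the bound (\ref{EqConnected})]
Let $d$ be the least value of $\Delta(G\setminus C)$ over all cycles $C$. We may assume that $d\geq1$. For $S\subseteq V(G)$, let $B(S)$ be the set of vertices in those components of $G[S]$ which have maximum degree at least $d$. Note that $B(S)\subseteq B(S')$ whenever $S\subseteq S'$.

Among the cycles with $\Delta(G\setminus C)=d$, choose $C$ so that the set $R=V(G)\setminus V(C)$ has $|B(R)|$ minimal. Subject to this, let $|C|$ be minimal. Call a set $J\subseteq V(C)$ \emph{free} if $B(R\cup J)$ contains no vertex of $J$. The empty set is free, and every free set satisfies $B(R\cup J)=B(R)$.

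\begin{claim}\label{ClaimFree}
If $C'$ is a cycle and $V(C)\setminus V(C')$ is free, then $C'$ avoids $B(R)$ and $|C'|\geq|C|$.
\end{claim}
\begin{proof}
Put $J=V(C)\setminus V(C')$ and $R'=V(G)\setminus V(C')$. Then $B(R')\subseteq B(R\cup J)=B(R)$. So every component of $G[R']$ with maximum degree at least $d$ lies inside $R$, and hence $\Delta(G\setminus C')=d$. The choice of $C$ now gives $B(R')=B(R)$ and $|C'|\geq|C|$.
\end{proof}

Let $A\subseteq B(R)$ be a component of $G[R]$ with maximum degree $d$. The cycle $C$ is nonempty, since otherwise a single vertex of $A$ would contradict Claim~\ref{ClaimFree}. As $G$ is connected, $A$ has neighbours on $C$. List them as $a_1,\dots,a_s$ in clockwise order, and let $I_i$ be the segment of $C$ strictly between $a_i$ and $a_{i+1}$, with indices modulo $s$.

No $I_i$ is free. Indeed, there is a cycle $C'$ which meets $A$ and has $V(C)\setminus V(C')=I_i$. For $s\geq2$ we replace $I_i$ by a path in $A$, and for $s=1$ we take an edge from $a_1$ to $A$. In particular $I_1\neq\emptyset$, so $\{a_1,\dots,a_s\}$ is a cutset and $s\geq k$.

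Let $J_i$ be the shortest initial segment of $I_i$ which is not free. Then $G[R\cup J_i]$ has a component $K_i$ which meets $J_i$ and contains a vertex $x_i$ of degree at least $d$. No vertex of $J_i$ has a neighbour in $A$, so $K_i$ is disjoint from $A$.

\begin{claim}\label{ClaimLarge}
Each $K_i$ has at least $d-2$ vertices in $R$.
\end{claim}
\begin{proof}
It is enough to show that $N(x_i)+x_i$ has at most three vertices in $J_i$. Suppose that it has more. If $x_i\in J_i$, then $C$ can be shortened along a chord with both ends in $J_i$. If $x_i\in R$, then $C$ can be shortened by going through $x_i$ from its first neighbour in $J_i$ to its last. The dropped vertices lie in a proper initial segment of $J_i$, so they form a free set. This contradicts Claim~\ref{ClaimFree}.
\end{proof}

\begin{claim}\label{ClaimDisjoint}
For $i\neq j$, the components $K_i$ and $K_j$ share no vertex of $R$.
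\end{claim}
\begin{proof}
Otherwise there is a path $L$ from some $y\in J_i$ to some $z\in J_j$ whose interior lies in $R$. Choose it with $y$ as early as possible in $J_i$. Since $y$ has no neighbour in $A$, the path $L$ avoids $A$.

Let $Y$ be the part of $J_i$ before $y$, and $Z$ the part of $J_j$ before $z$. Both sets are free. By the choice of $y$, no component of $G[R\cup Y\cup Z]$ meets both, so $Y\cup Z$ is free as well. Now follow $C$ clockwise from $y$ to $a_j$, pass through $A$ to $a_i$, follow $C$ anticlockwise to $z$, and return to $y$ along $L$. This cycle $C'$ meets $A$ and has $V(C)\setminus V(C')=Y\cup Z$, contrary to Claim~\ref{ClaimFree}.
\end{proof}

Counting the vertices of $R$ in $A,K_1,\dots,K_k$ gives $|G\setminus C|\geq(d+1)+k(d-2)$, which rearranges to (\ref{EqConnected}).
\end{proof}

\begin{proof}[Proof that (\ref{EqConnected}) is sharp for $k\geq2$]
Put $m=10k$ and $d=km+k-1$. Let $F$ consist of a clique of order $k$ joined completely to an independent set $X_1\cup\dots\cup X_k$, where the $X_i$ are disjoint and have size $m$. Thus $|F|=d+1$ and $\Delta(F)=d$. Form $G$ from $k+1$ disjoint copies of $F$ and new vertices $z_1,\dots,z_k$ by joining $z_i$ to the set $X_i$ in every copy. Then $|G|=(k+1)d+2k+1$.

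If fewer than $k$ vertices are deleted, then each copy of $F$ stays connected, some $z_i$ survives, and each surviving $z_i$ keeps a neighbour in every copy. So $G$ is $k$-connected.

Let $C$ be any cycle. It meets at most $k$ copies of $F$, so $\Delta(G\setminus C)\geq d$. If $|C|\geq4k$, then
$$|G\setminus C|+2k-1\leq(k+1)d\leq(k+1)\Delta(G\setminus C).$$
If $|C|<4k$, then $C$ misses some $z_i$, because $k\geq2$ and any two of these vertices are at distance $4$. The degree of this vertex in $G\setminus C$ is at least $(k+1)m-4k\geq d+4$. Hence
$$|G\setminus C|+2k-1\leq(k+1)d+4k<(k+1)\Delta(G\setminus C).$$
In neither case is (\ref{EqConnected}) strict.
\end{proof}

\section{Concluding remarks}\label{SectionConclusion}

\subsubsection*{Why there are two proofs}
If $G$ is $2$-connected, the cycle chosen in Section~\ref{SectionConnected} leaves at least $3d-3$ vertices. It therefore satisfies Theorem~\ref{TheoremGeneral} whenever $d\geq4$. For small $d$, minimizing $\Delta(G\setminus C)$ can lead to the wrong cycle. Let $G$ consist of two vertices joined by three internally disjoint paths of length $3$. The minimum is attained only by the three $6$-cycles. Each of them leaves a single edge, whose ends are heavy. The empty cycle, on the other hand, satisfies Theorem~\ref{TheoremGeneral}.

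\subsubsection*{Degree sums}
Pokrovskiy conjectured~\cite{Pok} that some cycle $C$ satisfies $d_{G\setminus C}(u)+d_{G\setminus C}(v)\leq|G\setminus C|-2$ for all edges $uv$ of $G\setminus C$. By Ore's Theorem this would strengthen the theorem of Bessy and Thomass\'e. Our argument does not prove the conjecture, since it stops at balanced graphs, and the disjoint union of $K_t$ and $K_{t+1}$ misses the required bound by one.

\end{document}
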